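# Optimal Bounds on the Indirect Detection of Secluded Dark Matter Cascades

Claude

*Autonomous unpublished manuscript*

## Abstract

Gamma ray projections for secluded dark matter are usually computed for selected mass spectra and decay chains. We show that the limit curve for a one-step annihilation bounds, from both sides, the expected limit on every cascade that ends in the same isotropically decaying particle. The bounds require neither the photon spectrum nor the instrument response, and they cannot be improved using that curve alone. If a cascade shares the annihilation energy among $N$ relativistic particles of this kind, its limit is at most $(16\sqrt2/15)(N/2)$ times the weakest relevant one-step limit. This holds for all intermediate masses, spins and topologies, and the constant is sharp. Conversely, adding $n$ symmetric isotropic decay steps weakens the best attainable limit by at least $(3/2)^n$, however heavy the dark matter. We apply these results to Cherenkov Telescope Array projections, including supersymmetric cascades with and without $R$-parity.

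## I. Introduction

A weakly interacting massive particle can obtain its relic density by freezing out within a secluded sector [1]. Small portal couplings to the Standard Model (SM) then suppress direct detection but leave the annihilation rate intact. Gamma ray telescopes, especially the Cherenkov Telescope Array (CTA) [2], are therefore well placed to test this possibility.

The signal depends on the chain of decays that connects the annihilation to the SM. Supersymmetric secluded sectors [3] offer many chains, involving a gauge boson $Z'$, a Higgs boson $H'$, secluded neutralinos $\chi'_i$, and the lightest supersymmetric particle (LSP). Barnes, Johnson, Pierce and Shakya [4] derived CTA projections for benchmark cascades of up to three steps. They left open whether heavier dark matter (DM) can compensate for the softer spectra of longer chains. They also noted that cascades conserving $R$-parity might be visible in small regions of parameter space.

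Other studies also proceed through chosen spectra. Cascade spectra were computed in Ref. [5]. The closest model-independent treatment is that of Elor *et al.* [6,7], who derived limits for hierarchical scalar cascades and used interpolation and examples to argue that other masses, spins and multi-body decays behave similarly. One-step cascades have since been studied further [8,9]. D'Amico, Doro and De Caria [10] recast limits between two known spectra, using the instrument response or a fitted approximation to it. To our knowledge, no earlier work proves a sensitivity that holds uniformly over cascades.

In this paper, we derive such a sensitivity. Our primary results are the optimal interval in Eq. (11) and the multiplicity bound in Eq. (14). They extend a single published one-step curve to chains of any length and with any intermediate masses, and they let us address both points raised in Ref. [4]. The derivations are analytic, and all numerical sensitivities used as input are taken from the literature.

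## II. Preliminaries

In this section, we define the quantities to be compared. Writing $\sigma\equiv\langle\sigma v\rangle$ and $m$ for the DM mass, the prompt photon flux is

$$
\frac{d\Phi_\gamma}{dE_\gamma}=\frac{\sigma J}{16\pi m^2}\frac{dN_\gamma}{dE_\gamma}, \tag{1}
$$

with $16\pi\to8\pi$ for self-conjugate DM. This choice and the $J$-factor drop out of our relations, provided they are the same for the two models being compared.

We consider cascades that end in an *exit particle* $X$ of mass $M$, whose decay produces the photons. Examples are $H'$, or a $\chi_1'$ that decays through $R$-parity violation (RPV). All decays are prompt on astrophysical scales. For now, any other final particles are invisible.

Let $\mu(dp)$ be the mean number of $X$ per annihilation with momentum in $dp$, where $p>0$, and let $E=\sqrt{p^2+M^2}$. The mean multiplicity, mean energy and energy fraction are

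$$
N=\int\mu(dp),\qquad \bar E=\frac1N\int E\,\mu(dp),\qquad \kappa=\frac{N\bar E}{2m}. \tag{2}
$$

The intermediate states affect the signal only through $\mu$.

Let $s_p(E_\gamma)$ be the photon spectrum of one $X$ with momentum $p$. The signal in bin $i$ of an analysis is

$$
S_i=\frac{\sigma}{m^2}\int\mu(dp)\,r_i(p),\qquad r_i(p)=\int R_i(E_\gamma)\,s_p(E_\gamma)\,dE_\gamma . \tag{3}
$$

The response $R_i$ includes the $J$-factor, exposure, energy dispersion and binning. We use only that $R_i\ge0$.

Our reference process is the one-step annihilation into $XX$ of DM with mass $E$, at the same $M$ and with the same $X$ decays. We denote its expected limit by $\sigma_1(E)$, and the expected limit on the cascade by $\sigma_c$. It is convenient to define

$$
g(p)=\frac{E^2}{2\sigma_1(E)}, \tag{4}
$$

with $g=0$ where the reference process gives no signal.

## III. Gamma Ray Spectra from Cascade Annihilation

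We first establish a property of $s_p$ that does not depend on the SM final state. We then collect the kinematics needed for the applications.

### A. Decays of the Exit Particle

We assume that the inclusive photon distribution is isotropic in the $X$ rest frame, with an arbitrary spectrum $f(E_0)\geq0$. This holds for scalars and for unpolarized particles.

It also holds for a polarized Majorana neutralino whose decays conserve CP (see, e.g., Ref. [11]). For spin 1/2, the only possible anisotropy is proportional to $\mathbf s\cdot\hat{\mathbf k}$. CP preserves the decaying state and its spin $\mathbf s$ but reverses the photon direction $\hat{\mathbf k}$, so this term vanishes in the inclusive rate.

Let $\sinh\eta=p/M$. A photon with rest-frame energy $E_0$ is boosted to a uniform distribution on $[E_0e^{-\eta},E_0e^{\eta}]$, which has width $2E_0p/M$. Hence

$$
p\,s_p(E_\gamma)=\frac M2\int_{E_\gamma e^{-\eta}}^{E_\gamma e^{\eta}}\frac{f(E_0)}{E_0}\,dE_0 . \tag{5}
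$$

The integration ranges are nested as $p$ increases. This nesting is familiar from the pion bump [12] and from energy peaks at colliders [13].

For our purposes, its consequence is that $p\,r_i(p)$ is nondecreasing in every bin. For two momenta with minimum $p_<$ and maximum $p_>$, this gives

$$
r_i(p)\,r_i(p')\ \ge\ \frac{p_<}{p_>}\,r_i(p_<)^2 . \tag{6}
$$

No mass hierarchy is needed for this inequality. It says that signals from different boosts must overlap, which limits how much sensitivity a cascade can lose by spreading out its energy.

### B. Energy Distributions

#### 1. Symmetric chains

Consider annihilation to $Y_nY_n$, followed by $Y_k\to Y_{k-1}Y_{k-1}$, with $Y_0=X$. This chain has $n$ more steps than the reference process, and $N=2^{n+1}$.

A parent with energy $E_Y$ and velocity $\beta_Y$ produces daughters with energies $\frac12E_Y(1\pm\zeta\cos\theta)$. Here $\zeta=\beta_Y\beta_*\le1$, and $\beta_*$ and $\theta$ are the daughter's velocity and angle in the parent frame. The mean sum of the squared daughter energies is therefore

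$$
\tfrac12E_Y^2\left(1+\zeta^2\langle\cos^2\theta\rangle\right)\ \le\ \tfrac23E_Y^2 \tag{7}
$$

for an isotropic decay.

For a spin-1 parent of any polarization, the angular distribution is a mixture of the functions $|d^1_{\lambda\lambda'}(\theta)|^2$. These have $\langle\cos^2\theta\rangle=1/5$, $2/5$ or $3/5$, so Eq. (7) holds with $4/5$ in place of $2/3$.

In the hierarchical limit, $\zeta\to1$ at every step and $M/m\to0$. For isotropic decays, $y=E/m$ is then a product of $n$ independent uniform variables, and

$$
\mu(dy)=2^{n+1}\,\frac{\ln^{n-1}(1/y)}{(n-1)!}\,dy,\qquad 0<y<1. \tag{8}
$$

#### 2. A stable LSP

Now consider annihilation to $\chi_1'\chi_1'$, followed by the isotropic decay $\chi_1'\to\chi_1h$ with $\chi_1$ stable. The exit particle is the SM Higgs boson. Its energy in the $\chi_1'$ frame is $z\,m_{\chi_1'}$, where

$$
z=\frac12+\frac{m_h^2-m_{\chi_1}^2}{2m_{\chi_1'}^2}.
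$$

Its energy in the galactic frame is $zm(1+\zeta\cos\theta)$ with $\zeta\le1$. There are two Higgs bosons per event, so

$$
\int E^2\mu(dp)\ \le\ \tfrac83\,z^2m^2 . \tag{9}
$$

## IV. Cascade Bounds and CTA Projections

We now turn Eq. (6) into bounds on $\sigma_c$. We specify the likelihood, derive the general interval, and then evaluate it.

### A. Analysis Details

Following Ref. [4], projected limits use a background-only Asimov data set [14] and a test statistic that is summed over bins:

$$
TS=\sum_iT_i(S_i). \tag{10}
$$

The 95% confidence limit is the cross section at which $TS=T_0\equiv2.71$.

We assume that each $T_i$ vanishes at zero, is strictly increasing, is convex in $S$, and is concave in $S^2$. The last two conditions amount to $0\le ST_i''\le T_i'$.

They hold for the Gaussian statistic $T_i=k_iS^2$. They also hold exactly for Poisson counts with background $b_i$, for which

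$$
T_i=2\left[S-b_i\ln\left(1+\frac S{b_i}\right)\right],\qquad T_i'=\frac{2S}{b_i+S},\qquad ST_i''=\frac{b_i}{b_i+S}\,T_i' .
$$

Other statistics are discussed in Sec. IV B 3.

### B. Bounds for an Arbitrary Cascade

#### 1. The interval

Under these assumptions, every cascade satisfies

$$
\boxed{\ \frac{m^2}{A}\ \le\ \sigma_c\ \le\ \frac{m^2}{B}\ } \tag{11}
$$

where

$$
A=\int\mu(dp)\,g(p),\qquad B^2=\iint\mu(dp)\,\mu(dp')\,\frac{p_<}{p_>}\,g(p_<)^2 . \tag{12}
$$

We call the left side the *floor* and the right side the *guarantee*. Both depend only on the one-step curve and on the kinematics.

To derive Eq. (11), let $S_i^p$ be the signal of the reference process at its limit. By Eqs. (3) and (4),

$$
r_i(p)=g(p)\,S_i^p,\qquad \sum_iT_i(S_i^p)=T_0 .
$$

Momenta with $g=0$ give no signal and can be omitted.

For the floor, set $\sigma=m^2/A$. Then $S_i$ is the average of $S_i^p$ over the probability measure $g\,\mu/A$. Since $T_i$ is convex, Jensen's inequality gives $TS\le T_0$. Hence $\sigma_c\ge m^2/A$.

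For the guarantee, set $\sigma=m^2/B$. Squaring Eq. (3) and using Eq. (6), we find

$$
S_i^2\ \ge\ \iint d\pi\,\left(S_i^{p_<}\right)^2,\qquad d\pi=\frac{1}{B^2}\frac{p_<}{p_>}\,g(p_<)^2\,\mu(dp)\,\mu(dp') .
$$

By Eq. (12), $\pi$ is a probability measure, and it is the same in every bin. Since $T_i$ is increasing and concave in $S^2$,

$$
TS\ \ge\ \iint d\pi\sum_iT_i\left(S_i^{p_<}\right)=T_0 .
$$

Hence $\sigma_c\le m^2/B$, which completes the derivation.

#### 2. Width and optimality

Define $u(p)=p\,g(p)$. This function is nondecreasing. Indeed, $p\,r_i=u\,S_i^p$ is nondecreasing, so a decrease in $u$ would raise every nonzero $S_i^p$ and push $TS$ above $T_0$.

With $W(t)=\int_{u(p)>t}\mu(dp)/p$, Eq. (12) becomes

$$
A=\int_0^\infty W\,dt,\qquad B^2=\int_0^\infty2t\,W^2\,dt .
$$

These have the form of the classical Lorentz norms [15]. Suppose that $0<u_-\le u\le u_+$ on the support of $\mu$. Then $W$ is constant below $u_-$ and vanishes above $u_+$, and the Cauchy–Schwarz inequality gives

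$$
\frac AB\ \le\ \left(1+\frac12\ln\frac{u_+}{u_-}\right)^{1/2}.
$$

The interval thus collapses to a point for monoenergetic $X$ and widens very slowly. For constant $\sigma_1$ and relativistic $X$ spread over a decade in energy, its ends differ by at most a factor of 2.12.

Neither end can be improved using the one-step curve alone. Take any curve for which $u$ is continuous and nondecreasing on the bounded range of interest, with $u(0)=0$. Each of the following examples reproduces that curve.

*Attaining the floor.* Take one narrow bin at $E_\gamma=M/2$. Choose $f$, supported on $E_0\le M/2$, so that

$$
\int_{(M/2)e^{-\eta}}^{M/2}\frac{f(E_0)}{E_0}\,dE_0\ \propto\ u(p).
$$

The normalization of $f$ can be made small enough to conserve energy, with the exposure adjusted to reproduce $\sigma_1$. With one bin, $S^p$ is independent of $p$. Jensen's inequality is then an equality, and $\sigma_c=m^2/A$.

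*Attaining the guarantee.* Take $X\to\gamma\gamma$, which gives a box spectrum [16]. Above $M/2$, Eq. (5) gives $p\,s_p=2$ for $E_\gamma<(M/2)e^\eta$, and zero beyond. Use the limit of narrow Gaussian bins,

$$
TS=\int_{E_\gamma>M/2} k(dE_\gamma)\left(\frac{d\Phi_\gamma}{dE_\gamma}\right)^2,
$$

and choose the weight $k$ of the range $[M/2,(M/2)e^\eta]$ to be proportional to $u(p)^2$. This reproduces $\sigma_1$. Equation (6) is now an equality and $TS$ is linear in $S_i^2$, so $\sigma_c=m^2/B$.

#### 3. Extensions

*Several exit particles.* For several isotropically decaying species $a$, Eq. (11) holds with $A=\sum_aA_a$ and $B^2=\sum_aB_a^2$. The derivation is unchanged once the nonnegative cross terms between species are dropped from $S_i^2$. Any photons that we have ignored leave the guarantee valid.

*Other test statistics.* Suppose only that

$$
\sum_ik_iS_i^2\ \le\ TS\ \le\ \rho^2\sum_ik_iS_i^2
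$$

for nonnegative signals. This allows for tabulated likelihoods and correlated systematic errors. Every true limit then lies between $\tilde\sigma/\rho$ and $\tilde\sigma$, where $\tilde\sigma$ is the limit from the quadratic statistic on the left. Applying Eq. (11) to that statistic gives

$$
\frac{m^2}{\rho A}\ \le\ \sigma_c\ \le\ \frac{\rho\,m^2}{B},
$$

with $A$ and $B$ computed from the true one-step curve. Reference [4] reports that its CTA tables scale quadratically to about 10%. A tolerance of $\pm10\%$ on $TS$ corresponds to $\rho\simeq1.11$.

*Observed limits.* For Gaussian data, $-2\ln\mathcal L=q\sigma^2-2\ell\sigma$ up to a constant, where $q=T_0/\sigma_{\rm expected}^2$. With the best fit restricted to $\sigma\ge0$, the observed limit is

$$
\sigma_{\rm obs}=\frac{\ell}{q}+\sqrt{\frac{T_0}{q}}\quad(\ell\ge0),\qquad \sigma_{\rm obs}=\frac{T_0}{|\ell|+\sqrt{\ell^2+qT_0}}\quad(\ell<0).
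$$

This increases with $\ell$ and decreases with $q$. The expected and observed one-step curves therefore determine $\ell_1(E)$. Because $\ell$ is linear in the signal, the cascade has $\ell=\int\mu(dp)\,E^2\ell_1/(2m^2)$. Equation (11) brackets its $q$, and hence its observed limit.

### C. Dependence on Multiplicity

We next remove the dependence on the shape of $\mu$. Let $E_{\max}$ be the largest $X$ energy, and suppose that $\sigma_1\le\bar\sigma$ between some $E_{\rm lo}>M$ and $E_{\max}$. Let $\beta$ be the $X$ velocity at $E_{\rm lo}$.

Above $E_{\rm lo}$ we have $p_</p_>\ge\beta E_</E_>$. Discarding the softer particles from Eq. (12) gives

$$
B^2\ \ge\ \frac{\beta}{4\bar\sigma^2}\iint_{E,E'\ge E_{\rm lo}}\mu(dp)\,\mu(dp')\,\frac{E_<^5}{E_>}. \tag{13}
$$

With the choice $E_{\rm lo}=\bar E/2$, this implies

$$
\boxed{\ \sigma_c\ \le\ \frac{16\sqrt2}{15}\,\frac{N}{2\kappa^2}\,\frac{\bar\sigma}{\sqrt\beta}\ },\qquad \frac{16\sqrt2}{15}\simeq1.508 . \tag{14}
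$$

The factor $N/(2\kappa^2)$ is what one would obtain by assigning every $X$ the mean energy. For relativistic $X$ and a flat one-step curve, Eq. (14) shows that the true limit never exceeds this simple estimate by more than 51%.

To derive Eq. (14), let $\Lambda=5\bar E/8$ and $x=E/\Lambda$. Let $\nu$ be the probability distribution of $x$. Its mean is $8/5$, and the cut in Eq. (13) is $x\ge4/5$. The double integral equals $N^2\Lambda^4I$, where

$$
I=\int_0^\infty6t^5V(t)^2\,dt,\qquad V(t)=\int_{x\ge\max(t,\,4/5)}\frac{\nu(dx)}{x}.
$$

Here we used $x_<^5/x_>=(xx')^{-1}\int_0^{x_<}6t^5dt$.

Now introduce the trial function

$$
V_*(t)=\begin{cases}1,&t\le1,\\[2pt] \dfrac{5t-2}{3t^5},&t>1.\end{cases}
$$

Direct integration gives

$$
\int_0^\infty6t^5V_*^2\,dt=\frac{50}9,\qquad 
\psi(x)\equiv\frac1x\int_0^x6t^5V_*\,dt=\begin{cases}x^5,&x\le1,\\ 5x-4,&x>1.\end{cases}
$$

The line $5x-4$ is tangent to the convex function $x^5$ at $x=1$, so $\psi(x)\ge5x-4$ for all $x>0$. This line is also negative for $x<4/5$. Therefore

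$$
\int_0^\infty6t^5\,V\,V_*\,dt=\int_{x\ge4/5}\psi(x)\,\nu(dx)\ \ge\ \int(5x-4)\,\nu(dx)=4 .
$$

The Cauchy–Schwarz inequality now yields $I\ge16/(50/9)=72/25$, so $\Lambda^4I\ge(225/512)\bar E^4$. Inserting this into Eq. (13) and using $\bar E=2\kappa m/N$ gives Eq. (14).

The constant is sharp. The distribution

$$
\nu(dx)=\frac{12}{5}\,\frac{2x-1}{x^5}\,dx,\qquad x\ge1,
$$

has unit norm and mean $8/5$. It gives $V=(18/25)V_*$ and hence $I=72/25$.

Physical events can approach this distribution. Truncate it at $x=L$, and take $N/2$ back-to-back pairs with energies at its quantiles, rescaled to total $2m$. Then send $M/m\to0$, $N\to\infty$ and $L\to\infty$, in that order. With constant $\sigma_1$ and the $X\to\gamma\gamma$ example of Sec. IV B 2, the ratio of the two sides of Eq. (14) tends to one.

### D. Dependence on the Number of Steps

#### 1. Heavier dark matter

Let $\sigma_{\min}$ be the best one-step limit at any DM mass. Then $g\le E^2/(2\sigma_{\min})$, and the floor gives

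$$
\sigma_c\ \ge\ \frac{2m^2}{\int E^2\mu(dp)}\,\sigma_{\min}. \tag{15}
$$

For a symmetric chain with isotropic decays, iterating Eq. (7) gives $\int E^2\mu\le2m^2(2/3)^n$. Consequently,

$$
\sigma_c\ \ge\ (3/2)^n\,\sigma_{\min} \tag{16}
$$

for all DM masses and all intermediate masses. For each spin-1 step, one factor of $3/2$ is replaced by $5/4$.

This settles the first question of Ref. [4] for symmetric chains. Raising $m$ can move the photons into the best energy range of CTA, but it cannot recover the factors in Eq. (16). For other chains, Eq. (15) gives the corresponding test.

#### 2. Hierarchical chains

In terms of $y=E/m$, Eq. (13) reads

$$
\sigma_c\le\frac{\bar\sigma}{\sqrt{\beta Q}},\qquad Q=\frac14\iint_{y,y'\ge y_0}\mu(dy)\,\mu(dy')\,\frac{y_<^5}{y_>},
$$

where $y_0=E_{\rm lo}/m$. For the distribution in Eq. (8),

$$
U(y)\equiv\frac12\int_y^1\frac{\mu(dy')}{y'}=\frac{2^n\ln^n(1/y)}{n!}.
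$$

Substituting $y=e^{-t}$ then gives

$$
Q=-\int_{y_0}^1y^6\,d(U^2)=\binom{2n}{n}\,9^{-n}\,P\!\left(2n,\,6\ln\frac1{y_0}\right), \tag{17}
$$

where $P$ is the regularized lower incomplete gamma function. For $y_0=0.1$ and $n\le3$, $P$ exceeds $0.99$.

For a flat one-step curve we may take $y_0\to0$, and

$$
\left(\frac32\right)^n\ \le\ \frac{\sigma_c}{\sigma_1}\ \le\ 3^n\binom{2n}{n}^{-1/2}\ \le\ (4n)^{1/4}\left(\frac32\right)^n. \tag{18}
$$

The last step uses $\binom{2n}{n}\ge4^n/(2\sqrt n)$. The asymptotic cost per step is thus exactly $3/2$ in this case, whatever the SM final state.

#### 3. One additional step with arbitrary masses

For one isotropic step, $y$ is uniform on $[(1-\zeta)/2,(1+\zeta)/2]$. Without the cut at $y_0$, integration gives

$$
72\,Q=\frac1\zeta\left[3+10\zeta^2+3\zeta^4-3(1-\zeta)^6\,\frac{\operatorname{artanh}\zeta}{\zeta}\right].
$$

Since $\operatorname{artanh}\zeta/\zeta\le1+\zeta^2/[3(1-\zeta)]$, we have $72Q\ge F(\zeta)-\zeta(1-\zeta)^5$, with

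$$
F=18-35\zeta+60\zeta^2-42\zeta^3+18\zeta^4-3\zeta^5 .
$$

On $[0,1]$, $F'''=-36(1-\zeta)(7-5\zeta)\le0$, so $F''\ge F''(1)=24$. Expanding about $\zeta=1/2$,

$$
F\ \ge\ \frac{361}{32}+\frac{25}{16}\left(\zeta-\frac12\right)+12\left(\zeta-\frac12\right)^2\ >\ 11.23 .
$$

Also $\zeta(1-\zeta)^5\le5^5/6^6<0.067$. Hence $72Q>11.163$.

A cut at $y_0=1/5$ matters only for $\zeta>3/5$, where the same expansion gives $F>11.55$. It removes at most $(8/\zeta^2)\int_0^{1/5}y^5\ln(1/y)\,dy<5\times10^{-4}$ from $Q$, so the bound on $Q$ survives. For every mass of the intermediate particle,

$$
\sigma_c\ \le\ 2.54\,\frac{\bar\sigma}{\sqrt\beta},\qquad E_{\rm lo}=\frac m5 . \tag{19}
$$

Table I collects these results.

**Table I.** Bounds on $\sigma_c/\sigma_1$ for a flat one-step curve and relativistic $X$, rounded outward. The floor and the hierarchical guarantee assume isotropic decays. The last column uses only $N$ and $\kappa=1$.

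| Added steps $n$ | $N$ | Floor, Eq. (16) | Hierarchical guarantee, Eq. (18) | General guarantee, Eq. (14) |
|---|---|---|---|---|
| 1 | 4 | 1.50 | 2.13 | 3.02 |
| 2 | 8 | 2.25 | 3.68 | 6.04 |
| 3 | 16 | 3.37 | 6.04 | 12.1 |
| 4 | 32 | 5.06 | 9.69 | 24.2 |

### E. Experimental Sensitivity

We now apply the bounds to published CTA projections.

#### 1. Secluded bosons

Fortes *et al.* [8] consider self-conjugate DM annihilating to two scalars that decay to $\tau^+\tau^-$. For 500 hours of galactic center observation and an Einasto profile, their Table 1 gives $\sigma_1=0.5$, $0.7$ and $1\times10^{-26}\ {\rm cm^3\,s^{-1}}$ at DM masses of $0.2$, $2$ and $10$ TeV. We use their choice $M=20m_\tau\simeq36$ GeV. They find that the $\tau$ limits are insensitive to this choice.

We make two assumptions in using these numbers. First, their test statistic is quadratic in the signal, as for background-dominated bins. Second, between adjacent tabulated masses the curve does not exceed the larger endpoint value. For $E_{\rm lo}\ge200$ GeV we have $\beta^{-1/2}<1.009$, and Eqs. (14) and (19) give Table II.

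**Table II.** Guaranteed CTA reach for cascades ending in these scalars, in units of $10^{-26}\ {\rm cm^3\,s^{-1}}$. The entries inherit the one-digit precision and the astrophysical assumptions of Ref. [8].

| Cascade | Minimum $m$ | $m\le2$ TeV | $m\le10$ TeV |
|---|---|---|---|
| One added isotropic step ($8\tau$), any intermediate mass | 1 TeV | 1.8 | 2.6 |
| Any cascade with $\kappa=1$ and mean multiplicity $N$ | $0.2N$ TeV | $0.54N$ | $0.77N$ |

The thermal cross section is about $2.2$ in these units. With these inputs, CTA reaches it in the $8\tau$ chain for $m$ between 1 and 2 TeV, whatever the intermediate mass. It also reaches it for every three-scalar final state between 0.6 and 2 TeV. For an arbitrary four-scalar final state, the guarantee is approximately the thermal value.

#### 2. Neutralinos with $R$-parity violation

Take $X$ to be a $\chi_1'$ LSP. The chain $\psi\bar\psi\to Z'H'\to4\chi_1'$, where $\psi$ is the DM, has $N=4$ and $\kappa=1$. Equation (14) gives

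$$
\sigma_c\ \le\ \frac{3.02}{\sqrt\beta}\ \max_{m/4\le E\le m}\sigma_1(E).
$$

This holds for every RPV flavor structure, every allowed $Z'$ and $H'$ mass, and every $Z'$ polarization. Longer chains through $\chi_2'$ are covered by using their values of $N$ and $\kappa$.

Reference [4] finds that the one-step $uds$ and $\tau\tau\nu$ curves lie below the thermal cross section throughout the mass range studied there. Suppose this holds at the given $\chi_1'$ mass for $m/N\le E\le m$. Then any cascade with $\kappa=1$ is within reach once its present-day cross section exceeds the thermal value by a factor $0.76N/\sqrt\beta$. For the chain above with relativistic neutralinos, an enhancement slightly above three suffices. The Sommerfeld effect from light secluded bosons can supply such a factor.

#### 3. Neutralinos with $R$-parity conservation

For $\chi_1'\to\chi_1h$ with a stable LSP, the reference process is direct annihilation to $hh$. Equations (9) and (15) give

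$$
\sigma_c\ \ge\ \frac{3}{4z^2}\,\sigma^{hh}_{\min}. \tag{20}
$$

If $m_{\chi_1}\ge m_h$, then $z\le1/2$. The limit is then at least three times weaker than the best $hh$ limit, at every DM mass.

Equation (20) also confines the potentially visible regions mentioned in Ref. [4]. Let $\xi$ be the fraction of the DM made up by the secluded state, and define

$$
z_0=\left(\frac{3\sigma^{hh}_{\min}}{4\xi^2\sigma}\right)^{1/2}.
$$

Reaching the model requires $z\ge z_0$. When $z_0>1/2$, this is the condition

$$
m_{\chi_1'}^2\ \le\ \frac{m_h^2-m_{\chi_1}^2}{2z_0-1}. \tag{21}
$$

As an illustration, if the best $hh$ limit is half of $\xi^2\sigma$, this channel can be probed only for $m_{\chi_1}<m_h$ and $m_{\chi_1'}\lesssim265$ GeV.

## V. Summary

A secluded sector can contain too many masses and decay chains to survey with benchmarks. We have shown that the one-step limit curve already confines the limit on any cascade with the same exit particle to an explicit interval. No narrower interval follows from that curve alone.

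Mean multiplicity and energy fraction suffice to guarantee a sensitivity, with the sharp constant $16\sqrt2/15$. Each added symmetric isotropic step raises the floor on the limit by a factor of $3/2$, and heavier DM cannot evade this floor. For supersymmetric sectors, these results extend the RPV projections of Ref. [4] to chains with arbitrary intermediate spectra. They also restrict where the $R$-parity conserving Higgs channel can be seen.

Our results transfer a sensitivity from one process to others, so they inherit the halo profile and background model of the input curve. For one fully specified model, a dedicated likelihood calculation will be more precise than our interval. We have included only prompt photons, and have treated observed limits only in the Gaussian regime.

We have also required the exit particle to decay isotropically, although intermediate particles may have any spin. It would be useful to extend the guarantee to a polarized $Z'$ or $Z$ that decays directly to SM fermions. Since Eq. (5) applies to any massless decay product, the same bounds could also be used in neutrino searches whose likelihoods meet the conditions of Sec. IV A.

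## References

[1] M. Pospelov, A. Ritz and M. B. Voloshin, "Secluded WIMP Dark Matter," arXiv:0711.4866.

[2] A. Acharyya *et al.* (CTA Consortium), "Sensitivity of the Cherenkov Telescope Array to a dark matter signal from the Galactic centre," arXiv:2007.16129.

[3] P. Barnes, Z. Johnson, A. Pierce and B. Shakya, "Simple Hidden Sector Dark Matter," arXiv:2003.13744.

[4] P. Barnes, Z. Johnson, A. Pierce and B. Shakya, "Indirect Detection of Secluded Supersymmetric Dark Matter," arXiv:2106.09740.

[5] J. Mardon, Y. Nomura, D. Stolarski and J. Thaler, "Dark Matter Signals from Cascade Annihilations," arXiv:0901.2926.

[6] G. Elor, N. L. Rodd and T. R. Slatyer, "Multi-Step Cascade Annihilations of Dark Matter and the Galactic Center Excess," arXiv:1503.01773.

[7] G. Elor, N. L. Rodd, T. R. Slatyer and W. Xue, "Model-Independent Indirect Detection Constraints on Hidden Sector Dark Matter," arXiv:1511.08787.

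[8] G. N. Fortes, F. S. Queiroz, C. Siqueira and A. Viana, "Present and Future constraints on Secluded Dark Matter in the Galactic Halo with TeV Gamma-ray Observatories," arXiv:2212.05075.

[9] F. D'Eramo, S. Manconi and T. Sassi, "Cosmic-Ray Signatures of Annihilating and Semi-Annihilating Dark Matter via One-Step Cascades," arXiv:2604.21976.

[10] G. D'Amico, M. Doro and M. De Caria, "Recasting and Forecasting Dark Matter Limits Without Raw Data: A Generalized Algorithm for Gamma-Ray Telescopes," arXiv:2510.23168.

[11] A. B. Balantekin, A. de Gouvêa and B. Kayser, "Addressing the Majorana vs. Dirac Question with Neutrino Decays," arXiv:1808.10518.

[12] F. W. Stecker, *Cosmic Gamma Rays*, NASA SP-249 (1971).

[13] K. Agashe, R. Franceschini and D. Kim, "A simple, yet subtle 'invariance' of two-body decay kinematics," arXiv:1209.0772.

[14] G. Cowan, K. Cranmer, E. Gross and O. Vitells, "Asymptotic formulae for likelihood-based tests of new physics," arXiv:1007.1727.

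[15] G. G. Lorentz, "Some new functional spaces," Ann. Math. **51**, 37 (1950).

[16] A. Ibarra, S. López Gehler and M. Pato, "Dark matter constraints from box-shaped gamma-ray features," arXiv:1205.0007.
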